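\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\cdc}{cdc}
\DeclareMathOperator{\cedc}{cedc}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\arraystretch}{1.35}

\title[Conductor-discriminant contributions]{Conductor-discriminant contributions of double points: a short proof}
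\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 11G20, 14H25, 14J17; Secondary: 14B05}
\keywords{Artin conductor, cyclic cover, rational double point}

\begin{document}

\begin{abstract}
The conductor-discriminant inequality of Obus, Srinivasan, and Stewart for tame cyclic covers of $\P^1$ rests on three theorems of Stewart about integers $\cdc(y)$ and $\cedc(y)$ attached to a double point $y$ of the branch divisor. We give a short proof of all three. A telescoping identity and one inequality for continued fractions determine when $\cdc(y)<0$. Five small weighted trees then show both the required contractions and the rational double points over $y$. We also correct one case of the classification of points with $\cdc(y)<0$; the conductor-discriminant inequality is unaffected.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

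Let $\O_K$ be an excellent Henselian discrete valuation ring, with fraction field $K$ and algebraically closed residue field $k$. Fix $n\geq2$ invertible in $k$, and let $X\to\P^1_K$ be the cyclic cover of degree $n$ obtained by extracting an $n$th root of a polynomial $f\in\O_K[x]$ with $n\mid\deg(f)$.

\subsection{The Conductor-Discriminant Inequality}\hfill

When $X$ has positive genus, its bad reduction can be measured by the Artin conductor $\Art(X/K)$ of its minimal regular model, or by the minimal discriminant $\Delta_{X/K}$ of the cover. Obus, Srinivasan, and Stewart (\cite{OSS}, \cite{Ste}) proved that
\begin{equation}\label{eq:CD}
-\Art(X/K)\leq(n-1)\Delta_{X/K}.
\end{equation}
For $n=2$, this goes back to Ogg and Saito in genus $1$ (\cite{Ogg}, \cite{Sai}), to Liu in genus $2$ (\cite{Liu94}), and to Obus and Srinivasan in general (\cite{OS}). The analogous bound on the conductor exponent is due to Kohls (\cite{Koh}).

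The paper \cite{OSS} reduces both bounds to local statements about two integers $\cdc(y)$ and $\cedc(y)$ attached to a multiplicity $2$ point $y$ of a branch divisor. They are defined using a sequence of blow-ups called the \textit{local $n$-resolution} (see Section \ref{s:def}). The local statements are the main results of \cite{Ste}, and they are what we reprove here.

\subsection{Main Results}\hfill

\begin{notation}\label{not:main}
Let $\X$ be the normalization in $K(X)$ of a regular model $\Y$ of $\P^1_K$, and let $y$ be a point of multiplicity $2$ on the reduced branch divisor $D\subset\Y$. We say $y$ has \textit{Type I} if it lies on one component $\Gamma$ of $D$, and \textit{Type II} if it lies on two components $\Gamma,\Gamma'$. Choose positive integers $a\equiv\ord_\Gamma(f)$ and, in Type II, $b\equiv\ord_{\Gamma'}(f)$ modulo $n$. Neither is divisible by $n$. Put
\[d=\gcd(n,a),\qquad e=n/d,\]
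so that $e\geq2$ is the ramification index of $\Gamma$. Let $\delta$ be the delta invariant of $D$ at $y$. In Type I, it is the number of blow-ups needed to make $\Gamma$ regular. In Type II, it is the intersection multiplicity of $\Gamma$ and $\Gamma'$ at $y$.

Finally, write $\Y_m\to\Y$ for the local $n$-resolution at $y$, write $\X_m$ for the normalization of $\Y_m$ in $K(X)$, and write $\X'$ and $\X_m'$ for the minimal resolutions of $\X$ and $\X_m$.
\end{notation}

The next three theorems are \cite[Theorems 1.6--1.8]{Ste}, the last with the correction described in Remark \ref{rmk:correction}.

\begin{theorem}\label{thm:cedc}
In the setting of Notation \ref{not:main}, we have $\cedc(y)\geq0$.
\end{theorem}
\begin{proof}
See Corollary \ref{cor:cedc}.
\end{proof}

\begin{theorem}\label{thm:contr}
If $\cdc(y)<0$, then at least $-\cdc(y)$ irreducible curves lying over $y$ are contracted by the canonical morphism $\X_m'\to\X'$.
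\end{theorem}
\begin{proof}
See Corollary \ref{cor:contr}.
\end{proof}

\begin{theorem}\label{thm:cdc}
We have $\cdc(y)<0$ exactly when $y$ has one of the five configurations below and $n$ is as in the third column. The value of $\cdc(y)$ is then given by the fourth column.
\[
\begin{array}{|c|l|c|c|c|}
\hline
&\textup{Configuration}&\textup{Degree}&\cdc(y)&\textup{Singularity}\\ \hline
\textup{(i)}&\textup{Type I},\ \delta=1,\ e=3&n=3&-1&D_4\\
\textup{(ii)}&\textup{Type I},\ \delta=1,\ e=4&\textup{any}&-2&E_6\\
\textup{(iii)}&\textup{Type I},\ \delta=1,\ e=5&\textup{any}&-d-2&E_8\\
\textup{(iv)}&\textup{Type I},\ \delta=2,\ e=3&n=3&-2&E_8\\
\textup{(v)}&\textup{Type II},\ \delta=2,\ e=3,\ a\equiv b\bmod n&n=3&-1&E_6\\ \hline
\end{array}
\]
In each configuration, whatever the value of $n$, the scheme $\Spec\widehat\O_{\X,x}$ is a rational double point of the listed type for every $x\in\X$ over $y$.
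\end{theorem}
\begin{proof}
Combine Propositions \ref{prop:sign} and \ref{prop:trees}.
\end{proof}

The conditions $e=3$ and $a\equiv b$ in (v) say that $\Gamma$, $\Gamma'$, and the exceptional curve of the blow-up at $y$ all have ramification index $3$, which is how \cite{Ste} states them.

\begin{remark}\label{rmk:correction}
In \cite[Theorem 1.8]{Ste}, configuration (i) is said to have $\cdc(y)<0$ for all $n$. Its actual value is $n/3-2$, which is negative only for $n=3$. For example, take $n=6$ and $f=(x^2-\pi^3)^2(x^2-1)$, with $\pi$ a uniformizer, and let $y=(x,\pi)\in\P^1_{\O_K}$. The two blow-ups and the one node in \eqref{eq:def} contribute $-8$, $4$, and $4$, so $\cdc(y)=0$. The discrepancy arises because a value correctly computed as $-2$ in \cite[Proposition A.6]{Ste} is recorded as $-2n/3$ in \cite[Corollary 4.17]{Ste}. The correction only shortens the list of negative points, so it does not affect \eqref{eq:CD}.
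\end{remark}

\subsection{Method and Earlier Work}\hfill

Stewart sums the terms of $\cdc(y)$ over the periods of the ramification pattern along the exceptional chain, and evaluates Hirzebruch--Jung lengths by congruence classes. He then identifies the rational double points by putting local equations into Lipman's normal forms, and obtains the contractions by comparing numbers of components.

Here the sum telescopes once the unramified curves are kept in the dual graph, and the calculations by congruence classes are replaced by Lemma \ref{lem:bonus}(iii). Normal forms are not needed: the orders of vanishing of one function show which curves contract and which Dynkin diagram remains.

We take only definitions from \cite{OSS} and \cite{Ste}, but several ideas have precedents. Following the delta invariant of the branch divisor through blow-ups is the strategy of \cite{OS} and \cite{OSS}. The blow-ups of Section \ref{s:res} are classical and also appear in \cite[Section 3]{Ste}, and Lemma \ref{lem:bonus}(ii) is \cite[Lemma 2.13]{Ste}. The closing remark of \cite[Section 6]{Ste} observes that the contractions can be found from self-intersection numbers, and lists the contracted curves without proof. Our way of finding these numbers is the usual one for cyclic covers of complex surface germs, as in \cite{Nem}.

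\subsection{Outline of Paper}\hfill

Section \ref{s:def} gives the definitions and the continued fraction inequality. Section \ref{s:res} derives closed formulas for $\cdc(y)$, and Section \ref{s:sign} determines their signs. Section \ref{s:trees} treats the geometry of the five configurations.

\section*{Notation and Conventions}

Notation \ref{not:main} remains in force. Congruences are modulo $n$ unless stated otherwise, and we write
\[g(u)=\gcd(n,u),\qquad g(u,v)=\gcd(n,u,v),\qquad h(u)=n-g(u).\]
Note that $g(ia)=d\gcd(e,i)$. A \textit{node} of a reduced divisor is a point where exactly two components meet, both regular there and transverse. For reduced divisors on a blow-up of $\Y$, the intersection number $(C_1,C_2)$ and the delta invariant $\delta(C)=\operatorname{length}(\O_{\widetilde C}/\O_C)$ are summed over the points above $y$. Here $\widetilde C$ is the normalization, and the length is finite by excellence.

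\section{The Two Contributions}\label{s:def}

\subsection{Preliminaries on Blow-ups}\hfill

Let $C,C_1,C_2$ be reduced divisors, with $C_1,C_2$ having no common component. Blow up a point above $y$ at which they have multiplicities $\mu,\mu_1,\mu_2$. If $E$ is the exceptional curve and primes denote strict transforms, we have the standard formulas
\begin{equation}\label{eq:blowup}
\begin{aligned}
(C',E)&=\mu,&(C_1',C_2')&=(C_1,C_2)-\mu_1\mu_2,\\
\delta(C')&=\delta(C)-\tbinom{\mu}{2},\qquad&\delta(C_1+C_2)&=\delta(C_1)+\delta(C_2)+(C_1,C_2)
\end{aligned}
\end{equation}
(see \cite[Section 9.2]{Liu02} and \cite[Section 3]{OS}). Vertical prime divisors on a regular model of $\P^1_K$ are regular (\cite[Lemma 7.1]{OW}). A horizontal prime divisor is integral and finite over the Henselian ring $\O_K$, so it has just one closed point.

\subsection{Continued Fractions}\label{ss:cf}\hfill

Given integers $u,v$, define $r$ and $q$ by
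\[r=\gcd\Big(\frac n{g(u)},\frac n{g(v)}\Big),\qquad q\,\frac u{g(u)}+\frac v{g(v)}\equiv0\pmod r,\qquad0\leq q<r.\]
Starting from $r_0=r$ and $r_1=q$, write $r_{i+1}=c_ir_i-r_{i-1}$ with $0\leq r_{i+1}<r_i$, until $r_{L+1}=0$. Then $r_L=1$ and all $c_i\geq2$. The number $L=L(u,v)$ is $0$ if $r=1$, and otherwise it is the length of the Hirzebruch--Jung continued fraction $r/q=[c_1,\dots,c_L]$. Exchanging $u$ and $v$ reverses the fraction, so the \textit{crossing bonus}
\[\sigma(u,v)=n-g(u,v)\big(L(u,v)+1\big)\]
is symmetric in $u$ and $v$.

\begin{lemma}\label{lem:bonus}
Let $u,v\in\Z$.
\begin{enumerate}[\upshape(i)]
\item If $v\equiv0$, then $\sigma(u,v)=h(u)$. If $u\equiv v$, then $\sigma(u,v)=0$.
\item If $g(u)\neq g(v)$, then $\sigma(u,v)\geq n/2$.
\item If $u\not\equiv v$, then $\sigma(u,v)\geq\frac12(n-g(u,v))$ and $\sigma(u,v)\geq n/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v\equiv0$, then $r=1$. If $u\equiv v$, then $r=n/g(u)$ and $L=q=r-1$. This gives (i). Since the $r_i$ decrease, $L+1\leq r=n/\operatorname{lcm}(g(u),g(v))$. When $g(u)\neq g(v)$, this least common multiple is at least $2g(u,v)$, which gives (ii).

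For (iii), we may now assume $g(u)=g(v)=n/r$. Then $u\not\equiv v$ means $q\neq r-1$. The differences $\Delta_i=r_i-r_{i+1}$, for $0\leq i\leq L$, are positive integers with sum $r$, and
\[\Delta_0\geq2,\qquad\Delta_L=1,\qquad\Delta_{i-1}-\Delta_i=(c_i-2)r_i\geq0.\]
So $c_i\geq3$ for some $1\leq i\leq L$, and then $\Delta_0,\dots,\Delta_{i-1}$ are all at least $1+r_i$. As $r_i\geq L+1-i$, we get
\[r\geq L+1+i(L+1-i)\geq2L+1\geq3.\]
Therefore $\sigma(u,v)\geq n-\frac nr\cdot\frac{r+1}2=\frac12(n-\frac nr)\geq\frac n3$.
\end{proof}

\subsection{Definitions of $\cdc$ and $\cedc$}\hfill

Let $F=a\Gamma$ in Type I and $F=a\Gamma+b\Gamma'$ in Type II. After $i$ blow-ups above $y$, the \textit{order} of a component of the total transform of $F$ means its multiplicity in that divisor. It is congruent to the order of $f$ along the component. Let $D_i$ be the reduced sum of the components whose order is not divisible by $n$.

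\begin{defn}[{\cite[Section 2]{Ste}}]
The \textit{local $n$-resolution} $\Y_m\to\dots\to\Y_0=\Y$ is built by the following rule. As long as the strict transform of $F$ on $\Y_i$ has a single point over $y$, and $D_i$ is neither regular nor nodal there, blow up that point.

Let $E_i$ be the $i$th exceptional curve, let $\nu_i$ be its order, and let $\mu_i$ be the multiplicity of $D_{i-1}$ at the $i$th center. With $(u,v)$ running over the pairs of orders at the nodes of $D_m$ above $y$, set
\begin{equation}\label{eq:def}
\begin{aligned}
\cdc(y)={}&\sum_{n\nmid\nu_i}\big(n-2g(\nu_i)+(n-1)\mu_i(\mu_i-3)\big)+\sum_{n\mid\nu_i}\big(-n+(n-1)\mu_i(\mu_i-1)\big)\\
&+\sum_{\text{nodes}}\big(g(u)+g(v)-2+\sigma(u,v)\big)
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:cedc}
\cedc(y)=\cdc(y)+m+\sum_{\text{nodes}}g(u,v)L(u,v).
\end{equation}
\end{defn}

\section{Closed Formulas from the Local $n$-Resolution}\label{s:res}

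\subsection{The Blow-ups}\label{ss:blowups}\hfill

We give curves and their strict transforms the same names. Put $s=2a$ in Type I and $s=a+b$ in Type II, and put $N=2\delta+1$. Everything in this subsection follows from \eqref{eq:blowup}.

In Type II, each blow-up lowers $(\Gamma,\Gamma')$ by $1$ and leaves both branches transverse to the new exceptional curve and disjoint from the earlier ones. This produces a chain $E_1,E_2,\dots$ with orders $s,2s,\dots$. After $\delta-1$ steps the branches are transverse, and there are two cases.
\begin{itemize}
\item[$\mathrm{II}_0$:] If $n\mid(\delta-1)s$, their common point is a node of $D_{\delta-1}$, and $m=\delta-1$.
\item[$\mathrm{II}_1$:] Otherwise $m=\delta$, and the branches cross $E_\delta$ at distinct points.
\end{itemize}

In Type I, the curve $\Gamma$ is singular, hence horizontal, so it has one closed point at every stage. Blowing up a double point of $\Gamma$ lowers $\delta(\Gamma)$ by $1$ and gives $(\Gamma,E_i)=2$, so the new multiplicity is at most $2$. If it equals $2$, the next blow-up separates $\Gamma$ from $E_i$. After $\delta$ steps we therefore have a chain $E_1,\dots,E_\delta$ with orders $s,\dots,\delta s$. The curve $\Gamma$ is now regular and meets only $E_\delta$, with intersection number $2$. There are three cases.
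\begin{itemize}
\item[$\mathrm I_0$:] If $n\mid\delta s$, then $m=\delta$.
\item[$\mathrm I_1$:] Otherwise we blow up again. The curve $E_{\delta+1}$ has order $Na$, and $\Gamma,E_\delta,E_{\delta+1}$ pass through one point, pairwise transversely. If $n\mid Na$, then $m=\delta+1$.
\item[$\mathrm I_2$:] If $n$ divides neither $\delta s$ nor $Na$, then $m=\delta+2$. The curve $E_{\delta+2}$ has order $2Na$ and crosses $\Gamma,E_\delta,E_{\delta+1}$ at distinct points.
\end{itemize}
In every case $m$ is finite, and the only singularities of $D_m$ above $y$ are nodes.

\subsection{Telescoping}\hfill

\begin{lemma}\label{lem:tel}
We have
\begin{equation}\label{eq:tel}
\cdc(y)=2\delta(n-1)-mn+2\sum_{i=1}^mh(\nu_i)+\sum_{\textup{nodes}}\big(\sigma(u,v)-h(u)-h(v)\big).
\end{equation}
The last sum is unchanged if we add to it any pairs $(u,v)$ with $u\equiv0$ or $v\equiv0$.
\end{lemma}
\begin{proof}
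The divisor $D_i$ is the strict transform of $D_{i-1}$, together with $E_i$ if $n\nmid\nu_i$. By \eqref{eq:blowup}, the difference $2\delta(D_{i-1})-2\delta(D_i)$ is $\mu_i(\mu_i-3)$ if $n\nmid\nu_i$, and $\mu_i(\mu_i-1)$ if $n\mid\nu_i$. Either way, the $i$th blow-up contributes
\[2h(\nu_i)-n+2(n-1)\big(\delta(D_{i-1})-\delta(D_i)\big)\]
to \eqref{eq:def}. Sum over $i$. Since $\delta(D_m)$ is the number of nodes, the term $-2(n-1)\delta(D_m)$ can be absorbed by subtracting $2(n-1)$ from each node term, and this gives \eqref{eq:tel}. The last assertion is Lemma \ref{lem:bonus}(i).
\end{proof}

We may thus sum over all the links of the chain, whether or not they are nodes of $D_m$. Let $P_j$ be the list $(s,2s),\dots,((j-1)s,js)$, which is empty for $j\leq1$.

\begin{prop}\label{prop:formulas}
In each case, let $\Sigma\geq0$ be the sum of $\sigma(u,v)$ over the listed pairs, and put $V=d(\gcd(e,2)-1)(\gcd(e,N)-1)\geq0$. Then $\cdc(y)-\Sigma$ is as follows.
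\[
\begin{array}{|c|l|l|}
\hline
\textup{Case}&\textup{Pairs}&\cdc(y)-\Sigma\\ \hline
\mathrm{II}_0&P_{\delta-1},\ (a,b)&\geq(\delta-1)(n-2)+g(a)+g(b)-2\\
\mathrm{II}_1&P_\delta,\ (\delta s,a),\ (\delta s,b)&=(\delta-2)(n-2)-4+g(a)+g(b)\\
&&\qquad{}+g(\delta s)-g(s)\\
\mathrm I_0&P_\delta&=\delta(n-2)+h(s)\\
\mathrm I_1&P_\delta,\ (\delta s,a)&=(\delta-1)(n-2)-2\\
\mathrm I_2&P_\delta,\ (2Na,a),\ (2Na,\delta s),\ (2Na,Na)&=(\delta-2)(n-2)-4+V\\ \hline
\end{array}
\]
\end{prop}
\begin{proof}
By Subsection \ref{ss:blowups}, each list consists of the nodes of $D_m$ and some pairs with an entry divisible by $n$, so it can be used in \eqref{eq:tel}. For $j\geq1$, the interior of the chain cancels:
\[2\sum_{i=1}^jh(is)-\sum_{(u,v)\in P_j}\big(h(u)+h(v)\big)=h(s)+h(js).\]
Hence the terms involving $h$ in \eqref{eq:tel} add up to
\[
\begin{array}{ll}
\mathrm{II}_0:&h(s)-h(a)-h(b),\text{ with $h(s)$ omitted if $\delta=1$};\\
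\mathrm{II}_1:&h(s)-h(\delta s)-h(a)-h(b);\\
\mathrm I_0:&h(s);\\
\mathrm I_1:&h(2a)-h(a)=0,\text{ since $e$ divides the odd number $N$};\\
\mathrm I_2:&h(2a)+h(Na)-h(2Na)-h(a)=V.
\end{array}
\]
Adding $2\delta(n-1)-mn$ gives the table.
\end{proof}

\section{The Signs of $\cdc$ and $\cedc$}\label{s:sign}

\begin{prop}\label{prop:sign}
The points with $\cdc(y)<0$, and the values of $\cdc(y)$ at those points, are as listed in Theorem \ref{thm:cdc}.
\end{prop}
\begin{proof}
We use Proposition \ref{prop:formulas} and Lemma \ref{lem:bonus} throughout. Cases $\mathrm I_0$ and $\mathrm{II}_0$ are visibly non-negative. In the other cases $n\nmid s$, which forces $n\geq3$. Note also that $\sigma(-u,u)=n-2g(u)$ for $u\not\equiv0$, because then $q=L=1$. In particular, for $n=3$, a pair of nonzero residues has bonus $0$ if they agree and $1$ if they differ.

\textbf{Case $\mathrm{II}_1$.} Here $\delta\geq2$ and $\Sigma\geq\sigma(s,2s)\geq1$. Thus
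\[\cdc(y)+1=(\delta-2)(n-2)+\big(g(a)+g(b)-2\big)+\big(g(\delta s)-g(s)\big)+(\Sigma-1)\]
is a sum of four non-negative integers. If $\cdc(y)<0$, they all vanish, so $\delta=2$, $g(a)=1$, and $a\equiv b\equiv2s$. Then $a\equiv4a$, so $n=3$ and we have (v). Conversely, all four terms vanish in (v) when $n=3$.

\textbf{Case $\mathrm I_1$.} Here $e\geq3$ and $\delta s\equiv-a$, so $\sigma(\delta s,a)=n-2d\geq1$. If $\delta\geq2$, then $\cdc(y)\geq1-2+1=0$. If $\delta=1$, then $e=3$ and $\cdc(y)=n-2d-2=n/3-2$. This gives (i).

\textbf{Case $\mathrm I_2$ with $\delta\geq2$.} The pairs $(2a,4a)$ and $(2Na,Na)$ each have bonus at least $\lceil n/3\rceil$. If $n\geq4$, then $\Sigma\geq4$ and $\cdc(y)\geq0$. If $n=3$, then $\cdc(y)\geq\delta-4$, and $\delta\equiv2\pmod 3$ because $3$ divides neither $\delta$ nor $N$. Only $\delta=2$ remains. There $V=0$, and the pairs $(2a,4a)$, $(10a,a)$, $(10a,4a)$, $(10a,5a)$ have bonuses $1,0,0,1$. So $\cdc(y)=-2$, giving (iv).

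\textbf{Case $\mathrm I_2$ with $\delta=1$.} Here $e\geq4$, and
\[\cdc(y)=-n-2+V+\Sigma,\qquad\Sigma=\sigma(6a,a)+\sigma(6a,2a)+\sigma(6a,3a).\]
If $e=4$, all three fractions $r/q$ are $2/1$, and the bonuses are $2d,0,2d$. If $e=5$, the fractions are $5/4=[2,2,2,2]$, $5/3=[2,3]$, and $5/2=[3,2]$, and the bonuses are $0,2d,2d$. In both cases $V=0$, so $\cdc(y)$ is $-2$ and $-d-2$ respectively. This gives (ii) and (iii).

If $e\geq6$, Lemma \ref{lem:bonus}(iii) applies to all three pairs. When $6\mid e$, we get $\Sigma\geq n$, while $V=2d\geq2$. When $6\nmid e$, we get
\[\Sigma\geq n+\tfrac d2\big(e-1-\gcd(e,2)-\gcd(e,3)\big)\geq n+2,\]
since the expression in parentheses is $4$ for $e=7,8$ and at least $e-5$ for $e\geq9$. Either way, $\cdc(y)\geq0$.
\end{proof}

\begin{corollary}\label{cor:cedc}
We have $\cedc(y)\geq0$.
\end{corollary}
\begin{proof}
By \eqref{eq:cedc}, we may assume $\cdc(y)+m<0$. In (i)--(v) we have $m=2,3,3,4,2$ respectively, so only (iii) is possible. There the node $(6a,a)$ contributes $4d$ to \eqref{eq:cedc}, and $\cedc(y)\geq-d-2+3+4d>0$.
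\end{proof}

\begin{remark}
The argument of \cite{OSS} also uses \cite[Proposition 4.7]{Ste}: in Type II, if $\delta=1$ or $g(a)\neq g(b)$, then $\cdc(y)\geq2g(a)-2$. This too follows from Proposition \ref{prop:formulas}. It is immediate if $\delta=1$ and $g(a)=g(b)$. If $g(a)\neq g(b)$, one of the listed pairs outside the chain has bonus at least $n/2\geq g(a)$. That suffices in Case $\mathrm{II}_0$, and together with $\sigma(s,2s)\geq1$ it suffices in Case $\mathrm{II}_1$.
\end{remark}

\section{Contractions and Rational Double Points}\label{s:trees}

\begin{prop}\label{prop:trees}
Suppose $y$ has one of the configurations \textup{(i)--(v)}, with no further condition on $n$. Then $\X$ has $d$ points over $y$, each a rational double point of the type listed in Theorem \ref{thm:cdc}. Over each of them, $\X_m'\to\X'$ contracts exactly $1,2,3,2,1$ curves in the five configurations respectively.
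\end{prop}

\begin{corollary}\label{cor:contr}
Theorem \ref{thm:contr} holds.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:sign}, we are in one of (i)--(v), with $-\cdc(y)$ equal to $1,2,d+2,2,1$ respectively. The numbers of contracted curves are $d,2d,3d,2d,d$.
\end{proof}

\subsection{Preliminaries}\hfill

We need two standard facts on surface singularities. The first is Artin's criterion (\cite{Art}; see \cite[Theorem 27.1]{Lip} for a version that includes mixed characteristic). If the fundamental cycle $Z$ on the minimal resolution of a normal surface singularity with residue field $k$ has $\chi(\O_Z)>0$, then the singularity is rational, of multiplicity $-Z^2$. For a configuration of smooth rational $(-2)$-curves forming an $ADE$ diagram, $Z$ is the highest root, so $Z^2=-2$ and $\chi(\O_Z)=1$ by adjunction. Such a singularity is therefore a rational double point.

The second is the Hirzebruch--Jung resolution, which holds in mixed characteristic by work of Kato (compare \cite[Proposition 7.1]{Hub} and \cite[Section 7]{OSS}).

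\begin{lemma}\label{lem:HJ}
Let $p$ be a closed point with residue field $k$ on an excellent regular surface. Let $t$ be a function with divisor $uC+vC'$ near $p$, where $C,C'$ are regular and cross transversely at $p$. Consider the normalized cover $z^n=t$, and use the notation of Subsection \ref{ss:cf}.

There are $g(u,v)$ points over $p$, and the reduced preimages of $C$ and $C'$ are regular there. The minimal resolution at each of these points inserts between the two preimages a chain of $L$ copies of $\P^1_k$, with normal crossings and self-intersections $-c_1,\dots,-c_L$. The orders $w_0,\dots,w_{L+1}$ of $z$ along the preimage of $C$, the chain, and the preimage of $C'$ satisfy
\[w_0=\frac u{g(u)},\qquad w_{L+1}=\frac v{g(v)},\qquad w_1=\frac{qw_0+w_{L+1}}r,\qquad w_{i+1}=c_iw_i-w_{i-1}.\]
\end{lemma}
\begin{proof}
\'Etale locally, $t=\xi^u\eta^v$ for regular parameters $\xi,\eta$. The cover then splits into $g(u,v)$ copies of the Kummer cover given by the positive quadrant in the lattice $\Lambda=\{(i,j)\in\Z^2:n\mid ui+vj\}$. This cover is log regular, and it is resolved by the same subdivision as the corresponding toric surface (\cite[(8.2), (10.4)]{Kat}). The primitive vectors $\lambda=(n/g(u),0)$ and $\lambda'=(0,n/g(v))$ span a sublattice of index $r$, and $(q\lambda+\lambda')/r\in\Lambda$. So the subdivision is the one given by the continued fraction of $r/q$ (\cite[Section 2.6]{Ful}). Finally, $z$ has order $(ui+vj)/n$ along the divisor with primitive vector $(i,j)$.
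\end{proof}

Taking $v=0$ shows that, away from the crossings of $\divi(t)$, the cover is regular and the reduced preimage of $C$ is \'etale of degree $g(u)$ over $C$.

\subsection{Proof of Proposition \ref{prop:trees}}\hfill

\textbf{Step 1: Reduction to $z^e=t$.} Base change to $R=\widehat\O_{\Y,y}$. By excellence, this commutes with normalization and preserves regularity. It does not change the curves over $y$ or their intersection numbers, so it also preserves minimal resolutions. Let $t\in R$ be an equation for $D$; it is square-free, again by excellence. Units of $R$ are $n$th powers, and $a\equiv b$ in (v), so $f$ equals $t^a$ up to an $n$th power. Since $a/d$ is prime to $e$, the cover splits into $d$ copies of the connected normalized cover $z^e=t$. It is enough to study one copy. From now on we therefore take $n=e$ and $a=1$, and $b=1$ in (v).

\textbf{Step 2: A resolution.} Put $W=\Y_m\times_\Y\Spec R$, except that in (i) we also blow up the common point of $\Gamma,E_1,E_2$. By Subsection \ref{ss:blowups}, the divisor of $t$ on $W$ has normal crossings. Its dual graph consists of a central curve and three arms. The orders are as follows, with arms read outward and brackets marking $\Gamma$ and $\Gamma'$.
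\[
\begin{array}{|c|c|l|}
\hline
&\text{Center}&\text{Arms}\\ \hline
\text{(i), (ii), (iii)}&6&([1]),\quad(2),\quad(3)\\
\text{(iv)}&10&([1]),\quad(4,2),\quad(5)\\
\text{(v)}&4&([1]),\quad([1]),\quad(2)\\ \hline
\end{array}
\]
Let $S$ be the minimal resolution of the normalization of $W$ in $z^e=t$.

By Lemma \ref{lem:HJ}, the reduced preimage of an exceptional curve of order $u$ is a regular tame cover of $\P^1_k$ of degree $g(u)$, with $g(u,v)$ points over its crossing with a curve of order $v$. The degree is $1$ with four exceptions. The curve of order $3$ in (i) and the curve of order $2$ in (ii) have unramified covers, which split into three and two lines. The central curves in (i) and (ii) have covers that are totally ramified at two points and unramified elsewhere, so each is a single line by Riemann--Hurwitz. Hence all exceptional curves of $S$ are isomorphic to $\P^1_k$.

Call the order of $z$ along a curve its \textit{weight}. Inserting the chains of Lemma \ref{lem:HJ} gives the weighted dual graph of $\divi(z)$ on $S$, shown below. Bold entries are the curves that dominate exceptional curves of $W$. The underlining is explained in Step 3.
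\[
\begin{array}{|c|c|lll|}
\hline
&\text{Center}&\text{Arms}&&\\ \hline
\text{(i)}&\mathbf2&([1])&(\underline{\mathbf2})&(\mathbf1)\text{ three times}\\
\text{(ii)}&\mathbf3&(2,[1])&(2,\mathbf1)\text{ twice}&(\underline3,\underline{\mathbf3})\\
\text{(iii)}&\mathbf6&(5,4,3,2,[1])&(4,2,\underline{\mathbf2})&(3,\underline3,\underline{\mathbf3})\\
\text{(iv)}&\mathbf{10}&(7,4,[1])&(8,6,\mathbf4,2,\underline{\mathbf2})&(5,\underline{\mathbf5})\\
\text{(v)}&\mathbf4&(3,2,[1])&(3,2,[1])&(2,\underline{\mathbf2})\\ \hline
\end{array}
\]
Indeed, in (i) every crossing has $r=1$, and in (ii) every crossing has $r/q=[2]$. In (iii), the fractions are $[2,2,2,2]$, $[2,3]$, and $[3,2]$. In (iv) and (v), the fraction is $[2,2]$ if $u\equiv v\pmod3$ and $[3]$ otherwise. For instance, the crossing $(6,2)$ in (iii) has $r/q=5/3$ and weights $6,4,2,2$.

Every exceptional curve $C$ has intersection number $0$ with $\divi(z)$, so
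\begin{equation}\label{eq:self}
-C^2=\frac{\text{sum of the weights of the neighbors of }C}{\text{weight of }C}.
\end{equation}
In (ii)--(v), the surface $S$ is by construction the base change of $\X_m'$. This is also true in (i): there the map from $S$ to the base change of $\X_m$ contracts only the central curve, which has self-intersection $-3$ by \eqref{eq:self}, so that map is the minimal resolution.

\textbf{Step 3: Contraction.} By \eqref{eq:self}, an exceptional curve at the end of an arm is a $(-1)$-curve whenever it has the same weight as its neighbor. Contracting it by Castelnuovo's criterion deletes its vertex and leaves the rest of the weighted graph unchanged. In this way we contract the underlined curves, working inward. There are $1,2,3,2,1$ of them.

In what remains, the weights along each arm form an arithmetic progression starting at the center, which either ends at $[1]$ or would next reach $0$. The weights adjacent to the center add up to twice its weight. So by \eqref{eq:self}, every remaining exceptional curve is a $(-2)$-curve, and we have reached the minimal resolution of $\Spec\widehat\O_{\X,x}$. Omitting the bracketed curves, which are not exceptional, the arms have lengths
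\[(1,1,1),\qquad(1,2,2),\qquad(4,2,1),\qquad(2,4,1),\qquad(2,2,1).\]
These are the diagrams $D_4,E_6,E_8,E_8,E_6$, and Artin's criterion completes the proof.\qed

\begin{thebibliography}{OSS26}

\bibitem[Art66]{Art} M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[Ful93]{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131, Princeton University Press, 1993.

\bibitem[H\"ub17]{Hub} K.~H\"ubner, \emph{Aspherical neighborhoods on arithmetic surfaces: the local case}, arXiv:1702.05736.

\bibitem[Kat94]{Kat} K.~Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994), 1073--1099.

\bibitem[Koh19]{Koh} R.~Kohls, \emph{Conductors of superelliptic curves}, Ph.D. thesis, Universit\"at Ulm, 2019.

\bibitem[Lip69]{Lip} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

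\bibitem[Liu94]{Liu94} Q.~Liu, \emph{Conducteur et discriminant minimal de courbes de genre $2$}, Compositio Math. \textbf{94} (1994), 51--79.

\bibitem[Liu02]{Liu02} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem[N\'em00]{Nem} A.~N\'emethi, \emph{Resolution graphs of some surface singularities I (cyclic coverings)}, arXiv:math/0003084.

\bibitem[OS24]{OS} A.~Obus and P.~Srinivasan, \emph{Conductor-discriminant inequality for hyperelliptic curves in odd residue characteristic}, Int. Math. Res. Not. (2024).

\bibitem[OSS26]{OSS} A.~Obus, P.~Srinivasan, and C.~Stewart, \emph{Conductor-discriminant inequality for tamely ramified cyclic covers I}, arXiv:2609.20553.

\bibitem[OW20]{OW} A.~Obus and S.~Wewers, \emph{Explicit resolution of weak wild quotient singularities on arithmetic surfaces}, J. Algebraic Geom. \textbf{29} (2020), 691--728.

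\bibitem[Ogg67]{Ogg} A.~P.~Ogg, \emph{Elliptic curves and wild ramification}, Amer. J. Math. \textbf{89} (1967), 1--21.

\bibitem[Sai88]{Sai} T.~Saito, \emph{Conductor, discriminant, and the Noether formula of arithmetic surfaces}, Duke Math. J. \textbf{57} (1988), 151--173.

\bibitem[Ste26]{Ste} C.~Stewart, \emph{Conductor-discriminant inequality for tamely ramified cyclic covers II}, arXiv:2609.20585.

\end{thebibliography}

\end{document}
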